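\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Decay of waves with a rough potential]
{A short proof of the dispersive estimate for the wave equation
with a large rough potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, under weaker hypotheses, of the theorem of
D'Ancona and Pierfelice on the $t^{-1}$ decay of three dimensional waves
with a large potential of Kato class. It rests on a single a priori bound
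in $L^\infty$, obtained by taking a weak limit. No Fredholm theory,
Wiener algebra, heat kernel or perturbed Besov space is used.
\end{abstract}

\maketitle

\section{Introduction}

When $V=0$, solutions of the Cauchy problem on $\R^{1+3}$
\begin{equation}\label{eq.wave}
   u_{tt}-\Delta u+V(x)u=0,\qquad u(0,x)=0,\qquad u_t(0,x)=f(x)
\end{equation}
decay according to the \emph{dispersive estimate}
\begin{equation}\label{eq.disp}
   \|u(t)\|_{L^\infty}\le C\,t^{-1}\|f\|_{\dot B^1_{1,1}(\R^3)},
   \qquad t>0.
\end{equation}
To define the norm on the right, fix $\chi\in C_0^\infty(0,\infty)$ with
$\sum_{j\in\mathbb Z}\chi(2^{-j}r)=1$ for $r>0$, and put
$f_j=\chi(2^{-j}\sqrt{-\Delta})f$. The Besov space $\dot B^1_{1,1}$
consists of the tempered distributions with $f=\sum_j f_j$ and
\begin{equation*}
   \|f\|_{\dot B^1_{1,1}}=\sum_{j\in\mathbb Z}2^j\|f_j\|_{L^1}<\infty.
\end{equation*}

Many authors have asked for which potentials this decay persists; see the
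survey \cite{Sch}. Smooth, rapidly decaying potentials were treated by
Beals and Strauss \cite{BS} and Beals \cite{B}, and Yajima \cite{Y}
transferred free estimates by means of the wave operators. Georgiev and
Visciglia \cite{GV} reached nonnegative H\"older potentials of almost
critical decay. Results at the critical scaling use the following norm,
which Rodnianski and Schlag \cite{RS} employed for the Schr\"odinger
equation.

\begin{definition}
The \emph{Kato norm} of a measurable function $V$ on $\R^3$ is
\begin{equation*}
   \|V\|_K=\sup_{x\in\R^3}\int\frac{|V(y)|}{|x-y|}\,dy.
\end{equation*}
We say that $V$ is of \emph{Kato class} if the same supremum, with the
integral restricted to $|x-y|<r$, tends to $0$ as $r\downarrow0$.
\end{definition}

Pierfelice \cite{P} treated potentials of small Kato norm. For large
potentials one adds the \emph{non resonance condition}: for every
$\lambda\ge0$,
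\begin{equation}\label{eq.nonres}
   v\in L^\infty,\quad
   v(x)+\int\frac{e^{i\sqrt\lambda|x-y|}}{4\pi|x-y|}V(y)v(y)\,dy=0
   \quad\implies\quad v=0.
\end{equation}
The subject of this note is the main theorem of \cite{DP}.

\begin{theorem}[D'Ancona--Pierfelice]\label{th.DP}
Estimate \eqref{eq.disp} holds for every real potential $V=V_1+V_2$ of
Kato class such that

i) $V_1$ has compact support and $\|V_1\|_K<\infty$;

ii) $\|V_2\|_K\,(1+\|V_1\|_K/4\pi)<4\pi$;

iii) $\|V_-\|_K<2\pi$, where $V_-=\max\{-V,0\}$;

iv) condition \eqref{eq.nonres} is satisfied.
\end{theorem}

As in \cite{DP}, the operator $H=-\Delta+V$ is defined by its quadratic
form, and the solution of \eqref{eq.wave} is
$u(t)=H^{-1/2}\sin(t\sqrt H)f$. Our argument gives a more general
statement at no extra cost.

\begin{theorem}\label{th.main}
Estimate \eqref{eq.disp} holds for every potential $V=W+U$, with $W$ and
$U$ real, such that

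a) $W$ is bounded with compact support, and $\|U\|_K<4\pi$;

b) $H\ge0$, as is the case whenever $\|V_-\|_K\le4\pi$;

c) condition \eqref{eq.nonres} is satisfied.
\end{theorem}

\begin{remark}\label{rem.implies}
Theorem \ref{th.main} contains Theorem \ref{th.DP}. Only (a) has to be
checked. Take a ball $B$ containing the support of $V_1$, and set
$W=V\one_{B\cap\{|V|\le N\}}$, $U=V-W$. Since $U=V_2$ outside $B$, for
every $r>0$ we have
\begin{equation*}
   \|U\|_K\le\|V_2\|_K
   +\sup_x\int_{|x-y|<r}\frac{|V(y)|}{|x-y|}\,dy
   +\frac1r\int_{B\cap\{|V|>N\}}|V|\,dy.
\end{equation*}
Here $\|V_2\|_K<4\pi$ by (ii), and $V$ is of Kato class, hence locally
integrable. Taking first $r$ small and then $N$ large, we get
$\|U\|_K<4\pi$.
\end{remark}

\begin{remark}\label{rem.earlier}
The proof in \cite{DP} has two long parts. The first inverts $I+R_0V$ on
$L^\infty$ uniformly in the energy, where $R_0$ is the free resolvent.
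It uses compact operators, the Fredholm alternative, Agmon's estimate and
a separate uniformity argument. The second identifies the Besov spaces of
$H$ with the usual ones, through the Feynman--Kac formula, Gaussian bounds
and a spectral multiplier theorem.

The closest later work is that of Beceanu and Goldberg \cite{BG2}, based
on the operator valued Wiener theorem of \cite{BG1}; see also Bui, Duong
and Hong \cite{BDH}. The result of \cite{BG2} is stronger than ours in two
respects: it has $\|\nabla f\|_{L^1}$ on the right of \eqref{eq.disp}, and
it allows negative eigenvalues, which are projected away. Its method needs
the Fredholm alternative and a high energy estimate as inputs to the
Wiener theorem. Moreover, $V$ is there a limit in Kato norm of bounded
functions of compact support, so that Theorem \ref{th.DP} is not covered
in full. For example, $V=c\sum_{j\ge1}\one_{\{|x-2^je_1|<1\}}$ satisfies
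(i)--(iv) for small $c>0$, but lies at distance at least $2\pi c$ from all
such functions (compare \cite[Section 1.2]{BG3}).
\end{remark}

\begin{remark}\label{rem.method}
Two observations shorten the proof. First, $I+R_0V$ need not be inverted.
A bound from below suffices, and one limiting argument gives it for all
energies together (Proposition \ref{prop.key}). Second, the data need not
be localized in the spectrum of $H$. The decay in the spectral parameter
can be read off from the free kernel (Lemma \ref{lem.free}), and leads to
\begin{equation}\label{eq.mult}
   \|u(t)\|_{L^\infty}\le C\,t^{-1}\|f\|_{L^1}^{1/2}\|\Delta f\|_{L^1}^{1/2}.
\end{equation}
Applied to the ordinary dyadic pieces $f_j$, this gives \eqref{eq.disp}.

Several ingredients are borrowed. From \cite{DP}, which follows \cite{GV},
we keep the plan of deriving decay from an $L^1$--$L^\infty$ bound for the
squared resolvent. The device of staying off the real axis is also taken
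from \cite{DP}. Proving resolvent bounds by contradiction goes back to
Eidus \cite{E}, and is done in \cite{DP} for bounded energies once
invertibility is known. Lemma \ref{lem.high} adapts the usual proof of the
cutoff free resolvent bound, see \cite[Section 3.1]{DZ}. The facts in
Section \ref{sec.pert} are standard for Kato class potentials \cite{S}.
We include proofs of all of these, so that only textbook analysis is
assumed.
\end{remark}

Section \ref{sec.free} contains two computations with the free kernel,
and Section \ref{sec.pert} the definition of $H$. The a priori bound is
proved in Section \ref{sec.res}, and Theorem \ref{th.main} is deduced in
Section \ref{sec.final}. From now on $V=W+U$ is as in Theorem
\ref{th.main}; in particular $\|V\|_K<\infty$.

\section{Estimates for the free resolvent}\label{sec.free}

For $\im k\ge0$ we write
\begin{equation*}
   R_0(k)g=G_k*g,\qquad G_k(x)=\frac{e^{ik|x|}}{4\pi|x|}.
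\end{equation*}
Since $|G_k|\le G_0$, any $Q$ of finite Kato norm satisfies
\begin{equation}\label{eq.kato}
   \|R_0(k)Qv\|_{L^\infty}\le\frac{\|Q\|_K}{4\pi}\|v\|_{L^\infty},\qquad
   \|QR_0(k)g\|_{L^1}\le\frac{\|Q\|_K}{4\pi}\|g\|_{L^1}.
\end{equation}
If $\im k>0$, then $R_0(k)=(-\Delta-k^2)^{-1}$, and
$2kR_0(k)^2=\partial_kR_0(k)$ is the convolution with
$\frac{i}{4\pi}e^{ik|x|}$. In particular
\begin{equation}\label{eq.square}
   \|2kR_0(k)^2g\|_{L^\infty}\le\|g\|_{L^1}.
\end{equation}
For smooth data these bounds improve when $k$ is large.

\begin{lemma}\label{lem.free}
Let $f\in C_0^\infty$, $\im k>0$ and
$m_f(k)=\min\{\|f\|_{L^1},\,|k|^{-2}\|\Delta f\|_{L^1}\}$. Then
\begin{equation*}
   \|VR_0(k)f\|_{L^1}\le\|V\|_K\,m_f(k),\qquad
   \|2kR_0(k)^2f\|_{L^\infty}\le m_f(k).
\end{equation*}
\end{lemma}

\begin{proof}
The bounds in terms of $\|f\|_{L^1}$ are \eqref{eq.kato} and
\eqref{eq.square}. Next, from $R_0(0)\Delta f=-f$ and
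$R_0(k)\Delta f=-f-k^2R_0(k)f$ we get
\begin{equation}\label{eq.trade}
   R_0(k)f=k^{-2}(G_0-G_k)*\Delta f,
\end{equation}
and \eqref{eq.kato} completes the first estimate. For the second,
differentiate \eqref{eq.trade} in $k$. As $|1-e^{ikr}|\le|k|r$ for
$r=|x|$, the resulting kernel satisfies
\begin{equation*}
   \left|\partial_k\frac{1-e^{ikr}}{4\pi k^2r}\right|
   =\left|\frac{ie^{ikr}}{4\pi k^2}
         +\frac{2(1-e^{ikr})}{4\pi k^3r}\right|
   \le\frac{3}{4\pi|k|^2}.\qedhere
\end{equation*}
\end{proof}

In the next proof, and again in Section \ref{sec.res}, we truncate $V$ to
the sets
\begin{equation*}
   E_L=\{x:\ |x|+|V(x)|\le L\}.
\end{equation*}

\begin{lemma}\label{lem.high}
For every ball $B$, the norm of $R_0(k)V\colon L^\infty(\R^3)\to L^1(B)$
tends to $0$ as $|k|\to\infty$, $\im k\ge0$.
\end{lemma}

\begin{proof}
Let $\|v\|_{L^\infty}\le1$, take $L$ so large that $B\subset\{|x|\le L\}$,
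and put $V_L=V\one_{E_L}$. On $B$, the function $R_0(k)V_Lv$ is the
convolution of $V_Lv$ with $G_k\one_{\{|x|\le2L\}}$. The Fourier transform
of this kernel at $|\xi|=\rho$ is
\begin{equation*}
   \int_0^{2L}e^{ikr}\,\frac{\sin r\rho}{\rho}\,dr
   =\frac1{ik}\left(e^{2ikL}\,\frac{\sin2L\rho}{\rho}
      -\int_0^{2L}e^{ikr}\cos r\rho\,dr\right),
\end{equation*}
which has modulus at most $4L/|k|$. By the Cauchy--Schwarz inequality and
Plancherel's theorem,
\begin{equation*}
   \|R_0(k)Vv\|_{L^1(B)}\le\frac{4L}{|k|}\,|B|^{1/2}\|V_L\|_{L^2}
   +\int_B\int\frac{|V(y)-V_L(y)|}{4\pi|x-y|}\,dy\,dx.
\end{equation*}
The last term does not depend on $k$ or $v$. Since $\|V\|_K<\infty$, it
tends to $0$ as $L\to\infty$ by dominated convergence. Now let
$|k|\to\infty$, and then $L\to\infty$.
\end{proof}

\section{The perturbed operator and its domain}\label{sec.pert}

\begin{lemma}\label{lem.form}
If $\|Q\|_K<\infty$ and $\varphi\in H^1$, then
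\begin{equation*}
   \int|Q||\varphi|^2\,dx\le\frac{\|Q\|_K}{4\pi}\|\nabla\varphi\|_{L^2}^2.
\end{equation*}
\end{lemma}

\begin{proof}
By monotone convergence and density, we may assume that $Q$ is
nonnegative, bounded, compactly supported and not zero, and that
$\varphi\in C_0^\infty$ is real. Then $w=G_0*Q$ is $C^1$, with
$-\Delta w=Q$ and $0<w\le\|Q\|_K/4\pi$. The claim follows from Jacobi's
classical identity
\begin{equation*}
   \int\frac Qw\,\varphi^2=\int\nabla w\cdot\nabla\frac{\varphi^2}{w}
   =\int|\nabla\varphi|^2
    -\int\Bigl|\nabla\varphi-\frac\varphi w\nabla w\Bigr|^2.\qedhere
\end{equation*}
\end{proof}

Thus multiplication by $Q$ maps $H^1$ to $H^{-1}$ with norm at most
$\|Q\|_K/4\pi$. By (a), the form $\int(|\nabla\varphi|^2+V|\varphi|^2)$ is
closed and bounded below on $H^1$. It defines the selfadjoint operator
$H$, with domain
\begin{equation*}
   \mathcal D(H)=\{v\in H^1:\ (-\Delta+V)v\in L^2\}.
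\end{equation*}
The lemma also shows that $H\ge0$ when $\|V_-\|_K\le4\pi$, as stated
in (b).

For $\im k>0$ and $v\in H^1$, the expression $R_0(k)Qv$ may be read either
as an integral or as the image of $Qv$ under
$(-\Delta-k^2)^{-1}\colon H^{-1}\to H^1$. The two agree: test against
$\varphi\in C_0^\infty$ and use Fubini's theorem, which applies because
$|G_k|*|\varphi|\in H^1$.

\begin{lemma}\label{lem.domain}
$\mathcal D(H)\subset L^\infty$.
\end{lemma}

\begin{proof}
If $v\in\mathcal D(H)$, then $g=(1-\Delta+U)v=(H+1-W)v$ is in $L^2$, and
\begin{equation*}
   v+Sv=R_0(i)g,\qquad S=R_0(i)U=(1-\Delta)^{-1}U.
\end{equation*}
We have $R_0(i)g\in H^1\cap L^\infty$, since $G_i\in L^2$. The norm of $S$
is at most $\|U\|_K/4\pi<1$ on $H^1$, by Lemma \ref{lem.form}, and on
$L^\infty$, by \eqref{eq.kato}. Hence $v=\sum_{n\ge0}(-S)^nR_0(i)g$, and
the series converges in both spaces.
\end{proof}

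\section{Estimates for the perturbed resolvent}\label{sec.res}

The following bound is the main step, and the only place where
\eqref{eq.nonres} is used.

\begin{proposition}\label{prop.key}
There are $M,\varepsilon_0>0$ such that
\begin{equation}\label{eq.key}
   \|v\|_{L^\infty}\le M\|(I+R_0(k)V)v\|_{L^\infty}
   \qquad\text{for all }v\in L^\infty,\quad 0\le\im k\le\varepsilon_0.
\end{equation}
\end{proposition}

\begin{proof}
If not, there are $k_n$ with $0\le\im k_n\to0$, and $v_n$ such that
\begin{equation}\label{eq.contr}
   \|v_n\|_{L^\infty}=1,\qquad \|v_n+R_0(k_n)Vv_n\|_{L^\infty}\to0.
\end{equation}
Passing to a subsequence, we may assume that $v_n$ has a weak$^*$ limit
$v$ in $L^\infty$, and that either $|k_n|\to\infty$ or $k_n\to k\in\R$.
Let $B$ be a ball containing the support of $W$. We claim that
\begin{equation}\label{eq.claim}
   \|v_n\|_{L^1(B)}\to0.
\end{equation}

If $|k_n|\to\infty$, this follows from \eqref{eq.contr} and Lemma
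\ref{lem.high}. Suppose that $k_n\to k$. For each fixed $x$, dominated
convergence gives $G_{k_n}(x-\cdot)V\to G_k(x-\cdot)V$ in $L^1$, and
therefore $R_0(k_n)Vv_n(x)\to R_0(k)Vv(x)$. By \eqref{eq.contr},
$v_n\to-R_0(k)Vv$ almost everywhere. The sequence is bounded, so this
limit equals the weak$^*$ limit:
\begin{equation*}
   v+R_0(k)Vv=0.
\end{equation*}
Now \eqref{eq.nonres}, applied to $v$ if $k\ge0$ and to $\bar v$ if $k<0$,
gives $v=0$. Hence $v_n\to0$ almost everywhere, and \eqref{eq.claim}
follows.

Since $G_0(x-\cdot)$ is bounded in $L^2(B)$ uniformly in $x$, and
$|v_n|\le1$, we deduce
\begin{equation*}
   \|R_0(k_n)Wv_n\|_{L^\infty}\le C\|v_n\|_{L^2(B)}
   \le C\|v_n\|_{L^1(B)}^{1/2}\to0.
\end{equation*}
Then \eqref{eq.contr} and \eqref{eq.kato} give
\begin{equation*}
   1\le\|R_0(k_n)Uv_n\|_{L^\infty}+o(1)\le\frac{\|U\|_K}{4\pi}+o(1),
\end{equation*}
which contradicts (a).
\end{proof}

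By (b), the resolvent $R_V(k)=(H-k^2)^{-1}$ exists on $L^2$ for all
$\im k>0$.

\begin{corollary}\label{cor.square}
Let $C_0=M+M^2\|V\|_K$. For $f\in C_0^\infty$ and
$0<\im k\le\varepsilon_0$,
\begin{equation*}
   \|2kR_V(k)^2f\|_{L^\infty}\le C_0\,m_f(k).
\end{equation*}
\end{corollary}

\begin{proof}
We omit the argument $k$. For $g\in L^2$ we have
$R_Vg\in H^1\cap L^\infty$ by Lemma \ref{lem.domain}. Applying $R_0$ to
$(-\Delta-k^2+V)R_Vg=g$, we find
\begin{equation}\label{eq.resid}
   (I+R_0V)R_Vg=R_0g.
\end{equation}

Put $v=R_Vf$. We first show by duality that
\begin{equation}\label{eq.dual}
   \|Vv\|_{L^1}\le M\|VR_0f\|_{L^1}.
\end{equation}
Let $|\varphi|\le\one_{E_L}$, so that $V\varphi\in L^2$. The function
$w=\varphi-R_VV\varphi$ is bounded, and $(I+R_0V)w=\varphi$ by
\eqref{eq.resid}. Hence $\|w\|_{L^\infty}\le M$ by \eqref{eq.key}. Both
$Vw$ and $Vv$ belong to $H^{-1}$, and $R_0\colon H^{-1}\to H^1$ is
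symmetric for the bilinear pairing. Thus
\begin{equation*}
   \int\varphi\,Vv=\int(w+R_0Vw)\,Vv=\int Vw\,(v+R_0Vv)=\int w\,VR_0f,
\end{equation*}
where the integrals converge by Lemma \ref{lem.form}. Taking the supremum
over $\varphi$ and letting $L\to\infty$, we obtain \eqref{eq.dual}.

Next, \eqref{eq.resid} with $g=v$ and with $g=f$ gives
\begin{equation*}
   (I+R_0V)R_V^2f=R_0v=R_0^2f-R_0^2Vv.
\end{equation*}
Since $R_V^2f$ is bounded, \eqref{eq.key}, \eqref{eq.square} and
\eqref{eq.dual} yield
\begin{equation*}
   \|2kR_V^2f\|_{L^\infty}
   \le M\|2kR_0^2f\|_{L^\infty}+M^2\|VR_0f\|_{L^1},
\end{equation*}
and Lemma \ref{lem.free} bounds both terms.
\end{proof}

\section{End of the proof}\label{sec.final}

Suppose first that $f\in C_0^\infty$. The solution $u(t)$ is continuous in
$L^2$, with $\|u(t)\|_{L^2}\le t\|f\|_{L^2}$. For $\im k>0$ and $\mu\ge0$
we have
\begin{equation*}
   \int_0^\infty e^{ikt}\,t\,\frac{\sin t\mu}{\mu}\,dt
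   =\frac{-2ik}{(\mu^2-k^2)^2},
\end{equation*}
so by the spectral theorem
\begin{equation}\label{eq.laplace}
   \int_0^\infty e^{ikt}\,t\,u(t)\,dt=-2ikR_V(k)^2f.
\end{equation}
Fix $0<\varepsilon\le\varepsilon_0$ and $\varphi\in C_0^\infty$ with
$\|\varphi\|_{L^1}\le1$. The function
\begin{equation*}
   F(t)=\one_{\{t>0\}}\,te^{-\varepsilon t}\int u(t,x)\varphi(x)\,dx
\end{equation*}
is continuous and integrable on $\R$. By \eqref{eq.laplace} with
$k=\tau+i\varepsilon$ and Corollary \ref{cor.square}, its Fourier
transform $\int e^{i\tau t}F(t)\,dt$ has modulus at most
$C_0m_f(\tau+i\varepsilon)$. Fourier inversion gives
\begin{equation*}
   |F(t)|\le\frac{C_0}{2\pi}\int_\R
      \min\bigl\{\|f\|_{L^1},\,\tau^{-2}\|\Delta f\|_{L^1}\bigr\}\,d\tau
   =\frac{2C_0}{\pi}\,\|f\|_{L^1}^{1/2}\|\Delta f\|_{L^1}^{1/2}.
\end{equation*}
Letting $\varepsilon\to0$ and taking the supremum over $\varphi$, we
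obtain \eqref{eq.mult}. It extends by density to all $f\in W^{2,1}$,
because $W^{2,1}(\R^3)$ embeds in $L^2$.

Now let $f\in\dot B^1_{1,1}$. By Bernstein's inequalities, each $f_j$
belongs to $W^{2,1}$, and
\begin{gather*}
   \|\Delta f_j\|_{L^1}\le C\,2^{2j}\|f_j\|_{L^1},\\
   \|f_j\|_{H^{-1}}\le C\min\{1,2^{-j}\}\,2^{3j/2}\|f_j\|_{L^1}
   \le C\,2^j\|f_j\|_{L^1}.
\end{gather*}
The second line shows that $\sum_jf_j$ converges to $f$ in $H^{-1}$. The
form domain of $H$ is $H^1$, so $H^{-1/2}\sin(t\sqrt H)$ is bounded from
$H^{-1}$ to $L^2$. Hence $u(t)$ is well defined and equals
$\sum_ju_j(t)$ in $L^2$, where $u_j$ is the solution with datum $f_j$.
By \eqref{eq.mult} and the first line,
\begin{equation*}
   \|u(t)\|_{L^\infty}\le\sum_j\|u_j(t)\|_{L^\infty}
   \le\frac Ct\sum_j2^j\|f_j\|_{L^1}
   =\frac Ct\,\|f\|_{\dot B^1_{1,1}}.
\end{equation*}
This proves Theorem \ref{th.main} and, by Remark \ref{rem.implies},
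Theorem \ref{th.DP}.\qed

\begin{thebibliography}{99}

\bibitem{B} M.~Beals,
\emph{Optimal $L^\infty$ decay for solutions to the wave equation with a
potential}, Comm. Partial Differential Equations \textbf{19} (1994),
1319--1369.

\bibitem{BS} M.~Beals and W.~Strauss,
\emph{$L^p$ estimates for the wave equation with a potential},
Comm. Partial Differential Equations \textbf{18} (1993), 1365--1397.

\bibitem{BG1} M.~Beceanu and M.~Goldberg,
\emph{Schr\"odinger dispersive estimates for a scaling-critical class of
potentials}, Comm. Math. Phys. \textbf{314} (2012), 471--481;
arXiv:1009.5285.

\bibitem{BG2} M.~Beceanu and M.~Goldberg,
\emph{Strichartz estimates and maximal operators for the wave equation in
$\R^3$}, J. Funct. Anal. \textbf{266} (2014), 1476--1510; arXiv:1212.0568.

\bibitem{BG3} M.~Beceanu and M.~Goldberg,
\emph{Spectral multipliers II: elliptic and parabolic operators and
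Bochner--Riesz means}, arXiv:2308.09606.

\bibitem{BDH} T.~A.~Bui, X.~T.~Duong and Y.~Hong,
\emph{Dispersive and Strichartz estimates for the three-dimensional wave
equation with a scaling-critical class of potentials},
J. Funct. Anal. \textbf{271} (2016), 2215--2246.

\bibitem{DP} P.~D'Ancona and V.~Pierfelice,
\emph{On the wave equation with a large rough potential},
J. Funct. Anal. \textbf{227} (2005), 30--77; arXiv:math/0310199.

\bibitem{DZ} S.~Dyatlov and M.~Zworski,
\emph{Mathematical theory of scattering resonances},
Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem{E} D.~M.~Eidus,
\emph{On the principle of limiting absorption},
Mat. Sb. \textbf{57} (1962), 13--44.

\bibitem{GV} V.~Georgiev and N.~Visciglia,
\emph{Decay estimates for the wave equation with potential},
Comm. Partial Differential Equations \textbf{28} (2003), 1325--1369.

\bibitem{P} V.~Pierfelice,
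\emph{Decay estimate for the wave equation with a small potential},
NoDEA Nonlinear Differential Equations Appl. \textbf{13} (2007), 511--530.

\bibitem{RS} I.~Rodnianski and W.~Schlag,
\emph{Time decay for solutions of Schr\"odinger equations with rough and
time-dependent potentials}, Invent. Math. \textbf{155} (2004), 451--513.

\bibitem{Sch} W.~Schlag,
\emph{On pointwise decay of waves},
J. Math. Phys. \textbf{62} (2021), 061509; arXiv:2012.14448.

\bibitem{S} B.~Simon,
\emph{Schr\"odinger semigroups},
Bull. Amer. Math. Soc. \textbf{7} (1982), 447--526.

\bibitem{Y} K.~Yajima,
\emph{The $W^{k,p}$-continuity of wave operators for Schr\"odinger
operators}, J. Math. Soc. Japan \textbf{47} (1995), 551--581.

\end{thebibliography}

\end{document}
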